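\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\conc}{conc}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Maximizing Hypergraph Homomorphism Densities Takes Unboundedly Many Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
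Blekherman and Patel showed that, at a given edge density, the homomorphism density of a fixed hypergraph $H$ is asymptotically maximized by threshold hypergraphs. For graphs it is conjectured that three parts suffice, and by a recent theorem of Zeng three parts give the sharp constant as the edge density tends to zero. We show that no theorem of this kind holds for hypergraphs. For every large $k$ there is a single connected $k$-uniform $H$ such that, for every $q$, hypergraphs with $q$ parts miss the maximum by a constant factor at all small densities. If $H$ may have edges of several sizes, or of several colors, then infinitely many parts can be necessary at one fixed density, and it is undecidable whether the maximum is at least a given rational number. The proofs encode linear equations for probability measures in a single homomorphism density, using an equidistribution estimate of sum-product type.
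\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the largest possible density of a fixed hypergraph $H$ in a hypergraph of given edge density, and the shape of the hypergraphs that come close to it. We work with limit objects from the start.

\begin{definition}[Homomorphism Density]
A \emph{$k$-uniform hypergraphon} is a symmetric measurable function $W:\Omega^k\to[0,1]$, where $\Omega$ is a probability space. Its edge density is $|W|=\int W$. The density of a $k$-uniform hypergraph $H$ in $W$ is
\[t(H,W)=\int_{\Omega^{V(H)}}\prod_{e\in E(H)}W(\omega_e)\,d\omega .\]
We say that $W$ has \emph{$q$ parts} if $\Omega$ can be partitioned into $q$ measurable sets so that $W$ is constant on each product of these sets. We call $W$ \emph{threshold} if it takes only the values $0$ and $1$ and is monotone with respect to some linear order on $\Omega$.
\end{definition}

Put
\[\M_H(c)=\sup\{t(H,W):|W|\le c\},\]
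and let $\M_{H,q}(c)$ be the same supremum over hypergraphons with $q$ parts. By sampling, $\M_H(c)$ is also the asymptotic maximum over large finite hypergraphs of edge density at most $c$.

The order of magnitude of $\M_H(c)$ is known from work of Alon \cite{alon}, Friedgut and Kahn \cite{fk}, Janson, Oleszkiewicz and Ruci\'nski \cite{jor}, and Dudek, Polcyn and Ruci\'nski \cite{dpr}. It is attained with a number of parts that depends only on $H$. In the classical cases where the exact value is known, two parts are enough. These include stars \cite{ak,rw}, paths \cite{alon,nagy,yz}, and two $k$-edges that share $k-1$ vertices, which is the dense Kleitman--West problem \cite{zengkw}.

Blekherman and Patel \cite{bp} proved for every graph and every uniform hypergraph $H$ that threshold hypergraphs are asymptotically optimal. For graphs, they asked whether finitely many parts always suffice, and whether the number of parts can be bounded independently of $H$. Two parts are not always enough \cite{bp,ds}, and Day and Sarkar \cite{ds} conjectured that three are. Zeng \cite{zeng} recently proved the sparse form of this conjecture: every graph $H$ satisfies $\M_{H,3}(c)=(1-o(1))\M_H(c)$ as $c\to0$.

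Our first result is that for hypergraphs this fails with any number of parts in place of three, even if that number may depend on $H$.

\begin{theorem}\label{thm:uniform}
For every sufficiently large $k$ there is a connected $k$-uniform hypergraph $H$ such that, for every $q$,
\[\limsup_{c\to0}\frac{\M_{H,q}(c)}{\M_H(c)}<1 .\]
\end{theorem}

The reason is that the problem which arises in the limit $c\to0$ has only continuous optimizers. The same phenomenon occurs at a fixed density once there are several kinds of edges.

\begin{definition}[Several Kinds of Edges]
Fix a finite set of \emph{colors}, each color $j$ having a size $k_j$. In a \emph{colored hypergraph} each edge has a color, and edges of color $j$ have $k_j$ vertices. A hypergraphon is now a tuple $W=(W_j)$ of $k_j$-uniform hypergraphons on one space $\Omega$, and $|W|=\sum_j|W_j|$. In $t(H,W)$ an edge of color $j$ contributes a factor $W_j$. The partition into parts and the threshold order must be common to all the $W_j$.
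\end{definition}

Two cases are of interest. If the sizes are distinct, the colors carry no information. We then have ordinary \emph{non-uniform hypergraphs}, and $|W|$ is the Lubell density, the usual edge density in that setting \cite{jl}. If all sizes equal $k$, we have \emph{edge-colored $k$-uniform hypergraphs}, where the color classes of the host may overlap. There is an absolute constant $k_0$ for which the following two theorems hold.

\begin{theorem}\label{thm:infinite}
There are a non-uniform hypergraph $H$ and a rational number $c$ such that $\M_H(c)$ is attained by a threshold hypergraphon, but by no hypergraphon with finitely many parts. For every $k\ge k_0$ there is also an edge-colored $k$-uniform example.
\end{theorem}

\begin{theorem}\label{thm:undecidable}
No algorithm decides, given a non-uniform hypergraph $H$ and rational numbers $c$ and $\rho$, whether $\M_H(c)\ge\rho$. The same holds for edge-colored $k$-uniform hypergraphs, for each fixed $k\ge k_0$.
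\end{theorem}

Our values of $k$ are very large. We do not settle whether an uncolored uniform hypergraph can need infinitely many parts at a fixed density, and our results say nothing about graphs.

Such behavior is known when negative coefficients or forbidden configurations are available. Signed combinations of densities can force threshold graphons with infinitely many parts \cite{dhj,ls}. Linear inequalities between densities are undecidable by a theorem of Hatami and Norine \cite{hn}, and Li and Liu \cite{ll} proved undecidability results for hypergraph Tur\'an densities. Our problem has neither feature. We maximize one density, which increases when edges are added, under one linear constraint.

The proof turns a system of linear equations for probability measures into a hypergraph whose optimizers correspond to the solutions. One of the equations has a uniform distribution as its only solution. Real-valued functions are stored in edges by adding a random shift and then rounding, a device known in signal processing as dithering \cite{schuchman}. The main difficulty is that a host with finitely many parts can gain by aligning itself with the rounding. We prevent this by taking the shift to be a polynomial built from iterated sums and products. A host at distance $\eta$ from the intended one then gains $O(\eta^7)$ from the rounding and loses $\Omega(\eta^6)$ by violating the equations.

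Section \ref{sec:prelim} collects three lemmas. Section \ref{sec:model} carries out the encoding in a multipartite setting, and Section \ref{sec:apps} deduces the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $e(x)=\exp(2\pi i x)$, $[x]=\lfloor x+1/2\rfloor$ and $\|x\|=|x-[x]|$. The uniform probability measure on $[2,3]$ is denoted by $\U$, and $T_*\mu$ is the image of a measure $\mu$ under a map $T$.

When a vector $z$ ranges over a bounded set and has a reference value $z^0$, the symbol $\Lin(z)$ stands for any function $\ell(z-z^0)+C|z-z^0|^2$, where $\ell$ is a linear form with \emph{rational} coefficients. A function that is smooth near $z^0$, vanishes there, has rational gradient there, and is bounded above is at most $\Lin(z)$. We will also use that for $0\le y\le B$ and $0<y^0\le B$,
\begin{equation}\label{eq:log}
y^0\log\frac{y}{y^0}\le 2\sqrt{yy^0}-2y^0\le (y-y^0)-\frac{(y-y^0)^2}{4B}.
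\end{equation}

\subsection{An Equidistributed Polynomial}
The \emph{discrepancy} of a real random variable $X$ is the supremum of $|\Prob(X\bmod 1\in I)-|I||$ over arcs $I$. By Koksma's inequality, a $1$-periodic function $\varphi$ has $|\E\varphi(X)-\int_0^1\varphi|$ at most the variation of $\varphi$ times the discrepancy of $X$. By the Erd\H{o}s--Tur\'an inequality, the discrepancy is $O(1/M+\sum_{1\le n\le M}|\E e(nX)|/n)$ for each $M\ge1$. See \cite{kn} for both.

Let $\conc(X,a)=\sup_x\Prob(x\le X\le x+a)$. Esseen's inequality \cite{esseen} states that
\[\conc(X,1/M)=O\Big(\frac1M\int_{-M}^M|\E e(\xi X)|\,d\xi\Big).\]
The double large sieve of Bombieri and Iwaniec \cite{bi}, applied to discrete approximations, shows that independent bounded variables $X,X'$ satisfy
\begin{equation}\label{eq:sieve}
|\E e(\xi XX')|^2=O\big(|\xi|\conc(X,1/|\xi|)\conc(X',1/|\xi|)\big)\qquad(|\xi|\ge1),
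\end{equation}
with a constant that depends only on the bounds. The next lemma is an elementary relative of Bourgain's estimates for multiplicative convolutions \cite{bourgain}.

\begin{lemma}\label{lem:equi}
There is a multilinear polynomial $Y$ with nonnegative integer coefficients that has the following property. Let $\beta\in\mathbb R$, $0<\epsilon\le1$, and
\[h=\beta+y_1+\dots+y_{32}+\epsilon Y,\]
where the $y_l$ are variables not occurring in $Y$. Suppose that the variables of $h$ are independent, take values in $[1,4]$, and have distribution functions uniformly within $\eta$ of that of $\U$. Then $h$ has discrepancy $O_\epsilon(\eta^7)$.
\end{lemma}

\begin{proof}
We may assume $0<\eta\le1$. Let $Y_1$ be a single variable and let $Y_{j+1}=\sum_{l=1}^{32}X_lY_j^{(l)}$. Here the $X_l$ are new variables and the $Y_j^{(l)}$ are copies of $Y_j$ on disjoint sets of variables. Take $Y=Y_{14}$.

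We show by induction that $\conc(Y_j,a)=O(a+\eta^{j/2})$ for $j\le14$. A single variable has concentration $O(a+\eta)$, which covers $j=1$. Assume the bound for some $j\le13$. For $1\le|\xi|\le\eta^{-(j+1)/2}$, inequality \eqref{eq:sieve} gives
\[|\E e(\xi X_lY_j^{(l)})|^2=O\big(|\xi|(|\xi|^{-1}+\eta)(|\xi|^{-1}+\eta^{j/2})\big)=O(|\xi|^{-1}+\eta^{1/2}).\]
By independence,
\begin{equation}\label{eq:decay}
|\E e(\xi Y_{j+1})|=O\big((1+|\xi|)^{-16}+\eta^8\big)\qquad\text{for }|\xi|\le\eta^{-(j+1)/2}.
\end{equation}
The integral of this bound over the stated range is $O(1)$, so Esseen's inequality completes the induction.

Let $n$ be a positive integer. If $n\le\eta^{-1/2}$, integration by parts gives $|\E e(ny_l)|=O(n\eta)=O(\eta^{1/2})$, so $|\E e(nh)|=O(\eta^{16})$. If $\eta^{-1/2}<n\le\eta^{-7}$, then \eqref{eq:decay} with $\xi=\epsilon n$ gives $|\E e(nh)|=O_\epsilon(\eta^8)$. Now apply the Erd\H{o}s--Tur\'an inequality with $M=\eta^{-7}$.
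\end{proof}

We let $n_0$ be the number of variables of $h$, and we set $k_0=3n_0+5$.

\subsection{Selecting Vertices and Fixing Densities}
The \emph{$r$-simplex} is the complete $r$-uniform hypergraph on $r+1$ vertices. We will attach simplices to vertices in order to confine them to small sets.

\begin{lemma}\label{lem:simplex}
Let $r\ge2$, let $\Omega$ be a finite measure space, and let $K:\Omega^r\to[0,1]$ be symmetric with $\int K=\kappa>0$. Let $\kappa\,u(\omega)$ be the integral of the product of $K$ over the edges of an $r$-simplex with one vertex fixed at $\omega$. Then $0\le u\le1$ and $\int u\le\kappa^{1/r}$.
\end{lemma}

\begin{proof}
For the first bound, keep only the edge that avoids the fixed vertex. For the second, the Loomis--Whitney inequality (see \cite{finner}) gives $\kappa\int u\le\|K\|_r^{r+1}\le\kappa^{(r+1)/r}$.
\end{proof}

The next lemma says that error terms of the form $\Lin$ can be removed by adding many disjoint edges and simplices. The numbers of these must be integers, which is why we keep track of rationality.

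\begin{lemma}\label{lem:fix}
Consider a bounded set of tuples $(X,\Delta,w,s)$, where $X,\Delta\ge0$ are numbers and $w,s$ are nonnegative vectors. Suppose that $s$ is indexed by some of the indices of $w$, and that $s_j\le w_j^{1/r_j}$ for fixed positive integers $r_j$. Let $X^0>0$, and let $w^0,s^0$ be positive rational vectors with $w_j^0=(s_j^0)^{r_j}$. Assume that
\[\log(X/X^0)\le-\Delta+\Lin(w,s)\]
whenever $(w,s)$ lies in some neighborhood of $(w^0,s^0)$. Let $p$ be a positive rational vector and let $M>0$. Then there are $\lambda>0$ and positive integers $n$, $\Lambda$ and $n_j\ge M\Lambda$ such that every tuple satisfies
\[X^n\prod_js_j^\Lambda\prod_jw_j^{n_j}\le (X^0)^n\prod_j(s^0_j)^\Lambda\prod_j(w^0_j)^{n_j}\cdot\exp\big(-\Delta+\lambda\, p\cdot(w-w^0)\big).\]
\end{lemma}

\begin{proof}
Tuples for which the left side vanishes can be ignored. After enlarging the quadratic term, we may assume that the hypothesis holds for all tuples. Put $\tilde s_j=w_j^{1/r_j}$. Replacing $s$ by $\tilde s$ changes $\Lin(w,s)$ by $O(\sum_j(\tilde s_j-s_j))$, which is at most $\Lambda_0\sum_j\log(\tilde s_j/s_j)$ for a suitable positive integer $\Lambda_0$. Hence
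\[\log\frac X{X^0}+\Lambda_0\sum_j\log\frac{s_j}{s^0_j}\le-\Delta+\Lin(w,\tilde s)+\Lambda_0\sum_j\log\frac{\tilde s_j}{s^0_j}\le-\Delta+\ell\cdot(w-w^0)+C|w-w^0|^2\]
with $\ell$ rational. Add $\sum_j(\lambda p_j-\ell_j)w_j^0\log(w_j/w_j^0)$ to both sides, where $\lambda$ is a large integer. By \eqref{eq:log}, the right side becomes at most $-\Delta+\lambda p\cdot(w-w^0)$. Finally, multiply by a common denominator $n$ and rename $n\lambda$ as $\lambda$.
\end{proof}

\section{Encoding Equations by Densities}\label{sec:model}

\subsection{Structures, Patterns and Equations}
Fix a finite set of \emph{sorts} and a finite set of \emph{relations}. A \emph{structure} consists of a probability space $\Omega_i$ for each sort $i$ and a measurable function $W_R:\prod_i\Omega_i\to[0,1]$ for each relation $R$. It has finitely many parts if all the $W_R$ are constant on the cells of a product of finite partitions.

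\begin{definition}[Pattern]
A \emph{pattern} $J$ is a hypergraph whose vertices have sorts, in which each edge $e$ contains one vertex of each sort and carries a nonempty set of relations. Its density in a structure is $t_J=\int\prod_eW_e(\omega_e)\,d\omega$, where $W_e$ is the average of $W_R$ over the relations carried by $e$.
\end{definition}

We identify a relation $R$ with the one-edge pattern that carries only $R$, and we call $t_R=\int W_R$ its \emph{volume}. For a finite family $\J$ of patterns, write $t=(t_J)_{J\in\J}$. We call $\J$ \emph{closed} if it contains all relations and if every pattern obtained from a member of $\J$ by deleting edges has density equal to a fixed polynomial in $t$ with nonnegative rational coefficients.

\begin{definition}[Equation]
An \emph{equation} for probability measures $\mu_i$ on $[1,4]$ is a condition
\begin{equation}\label{eq:equation}
\sum_{\alpha=1}^n(-1)^{j_\alpha}(T_\alpha)_*\mu_{i_\alpha}=0,
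\end{equation}
where $j_\alpha\in\{0,1\}$ and the $T_\alpha$ are increasing affine maps with rational coefficients.
\end{definition}

Terms may repeat, so we can also allow arbitrary rational coefficients in \eqref{eq:equation}. The goal of this section is the following result. Its essential feature is that every $b_J$ is positive.

\begin{proposition}\label{prop:model}
Let $\Sys$ be a finite system of equations with unknowns $\mu_i$, $i\in I_0$. There are a rational $\zeta\in(0,1)$ and a closed family $\J$ of patterns with $|I_0|+3n_0$ sorts such that the following holds. Let $\nu_i$, $i\in I_0$, be probability measures on $[2,2+\zeta]$ whose moments of order at most $65$ are rational. Then there are a rational vector $t^0\in[0,1]^\J$ and positive rationals $b_J,\lambda_R$ with these properties.
\begin{enumerate}[label=(\alph*)]
\item Every structure satisfies
\[\sum_{J\in\J}b_J\Big(t_J-t^0_J-\tfrac18(t_J-t_J^0)^2\Big)\le\sum_R\lambda_R(t_R-t_R^0).\]
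\item No structure with finitely many parts has $t=t^0$.
\item Suppose $\Sys$ has a solution supported on $[2,2+\zeta]$ whose moments of order at most $65$ agree with those of the $\nu_i$. Then $t=t^0$ for a structure in which each $\Omega_i$ is an interval and each $W_R$ is nondecreasing and $\{0,1\}$-valued.
\item If structures can have $t$ arbitrarily close to $t^0$, then $\Sys$ has a solution whose first two moments agree with those of the $\nu_i$.
\end{enumerate}
All of these data can be computed from $\Sys$ and the given moments.
\end{proposition}

\subsection{The Construction}
The sorts are the elements of $I_0$ and of three disjoint \emph{blocks} $B_1,B_2,B_3$, each of size $n_0$. For each sort $i$ in a block we add to $\Sys$ the equation
\begin{equation}\label{eq:selfsimilar}
2\mu_i=\Big(\frac{x+2}2\Big)_*\mu_i+\Big(\frac{x+3}2\Big)_*\mu_i,
\end{equation}
which is satisfied by $\U$. We assign to each sort $i$ a pair $(B,B')$ of blocks not containing it. This pair is $(B_1,B_2)$ if $i\in I_0$, and $(B_{a+1},B_{a+2})$, with indices modulo $3$, if $i\in B_a$. All sorts in one equation receive the same pair. After composing the maps of each equation with a common affine map, we may assume that $T_\alpha([1,4])\subseteq[0,1/2]$.

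The relations are divided into \emph{gates}. A gate with $L$ levels is a list $R_1,\dots,R_L$ of relations together with a set of sorts, called its \emph{scope}. There are three kinds of gates. In each case $(B,B')$ is the pair of the relevant sort.
\begin{itemize}
\item Each sort $i$ has a \emph{coordinate gate} $f_i$, with $3Q$ levels and scope $\{i\}\cup B$. Here $Q$ is a large integer.
\item Each block has a \emph{wall}, with $400$ levels, whose scope is that block. The wall of $B$ is denoted by $r_B$.
\item Each term $\alpha$ of each equation has two \emph{probes} $f_{\alpha,0}$ and $f_{\alpha,1}$, with $400$ levels and scope $\{i_\alpha\}\cup B\cup B'$.
\end{itemize}

In the patterns below, a vertex shared by two edges always has its sort in the scope of every relation they carry. Averaging each $W_R$ over the coordinates outside its scope therefore changes no density. So we assume that $W_R$ depends only on the coordinates in its scope.

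Given a structure, choose $\omega\in\prod_i\Omega_i$ at random. Given $\omega$, let the $\one_R$ be independent Bernoulli variables with means $W_R(\omega)$. We identify a gate with the integer-valued random variable $f=\sum_l\one_{R_l}$, and we put
\[f^{[2]}=\sum_l(2l-1)\one_{R_l}.\]
Then $f^{[2]}\ge f^2$, with equality when $\one_{R_l}$ is nonincreasing in $l$. Both $\E f$ and $\E f^{[2]}$ are linear in the volumes. Define
\[x_i=1+\frac1Q\E[f_i\mid\omega_i]\in[1,4],\]
and let $\mu_i$ be the law of $x_i$. The $x_i$ are independent.

For a block $B$, let $h_B$ be the polynomial of Lemma \ref{lem:equi} in the variables $x_i$, $i\in B$. Its parameters $\beta_B\in[0,1]$ and $\epsilon$ are rational and will be fixed in Lemma \ref{lem:base}. They do not depend on $Q$, and we will have $\epsilon Y\le1/4$, so that $0\le h_B\le130$. Each gate $f$ has a \emph{target} $P_f$:
\[P_{f_i}=Q(x_i-1)+h_B-\E h_B,\qquad P_{r_B}=h_B,\qquad
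P_{f_{\alpha,j}}=h_B+\tfrac12\big(T_\alpha(x_{i_\alpha})+j+h_{B'}+r_{B'}\big).\]
Let $\En_f$ be obtained from $\E(f-P_f)^2-1/12$ by expanding the square and replacing $f^2$ by $f^{[2]}$. For a probe we also replace $r_{B'}^2$ by $r_{B'}^{[2]}$. Thus $\En_f\ge\E(f-P_f)^2-1/12$.

For an equation \eqref{eq:equation}, let $F^+=\sum_\alpha f_{\alpha,j_\alpha}$ and $F^-=\sum_\alpha f_{\alpha,1-j_\alpha}$. Let $A^\pm$ be the sum of $\E[f-P_f\mid\omega_B]$ over the $n$ probes $f$ in $F^\pm$. Then
\begin{equation}\label{eq:A}
A^\pm=\E[F^\pm\mid\omega_B]-nh_B-a^\pm,
\end{equation}
where the numbers $a^\pm$ are polynomials in the volumes.

Let $K$ be the total number of probes. The \emph{energy} of the structure is
\[\En=\frac1Q\sum_i\En_{f_i}+K\sum_{\text{walls}}\En_r+\sum_{\text{probes}}\En_f-\theta\sum_{\text{equations}}\E[A^+A^-].\]
Here $\theta>0$ is a small rational with $\theta n<1$ for every equation. We choose $\theta$ after $\beta_B$ and $\epsilon$, then $Q\ge130$, and then $\zeta$. Implicit constants in this section may depend on $\Sys$ and $\epsilon$, but not on $Q$.

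The family $\J$ consists of the relations and the following patterns.
\begin{enumerate}
\item For each gate $f$, and each nonempty set $S$ of sorts such that $\prod_{i\in S}x_i$ divides a monomial of $P_f$, we take a star. It has a central edge that carries the relations of $f$. For each $i\in S$ it has an edge that carries the relations of $f_i$ and meets the rest only in the central vertex of sort $i$. Its density is a positive multiple of $\E[f\prod_{i\in S}(x_i-1)]$.
\item For each probe $f$ we take two edges that carry the relations of $f$ and of $r_{B'}$, and that share exactly their vertices with sorts in $B'$. The density is a positive multiple of $\E[fr_{B'}]$.
\item For each equation we take two edges that carry the relations in $F^+$ and in $F^-$, and that share exactly their vertices with sorts in $B$. The density is $\E\big[\E[F^+\mid\omega_B]\E[F^-\mid\omega_B]\big]/(400n)^2$.
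\end{enumerate}
Deleting edges from one of these patterns leaves a smaller star or disjoint edges, so $\J$ is closed. The star with $f=f_i$ and $S=\{i\}$ has density $m_i/9$, where $m_i=\E(x_i-1)^2$. Let $\J'$ be $\J$ without these stars and without the relations.

\begin{lemma}\label{lem:expand}
We have
\[-\En=Q\sum_im_i+\sum_{J\in\J'}c_Jt_J+\Psi_1+\Psi_2 .\]
Here the $c_J$ are positive rationals, $\Psi_1$ is a rational polynomial in the volumes, and $\Psi_2$ is a rational polynomial in the numbers $\E x_i$ and $m_i$ whose degree and coefficients are $O(1)$.
\end{lemma}

\begin{proof}
Since $h_B$ is multilinear, $\E h_B$ is a polynomial in the volumes, and $\E h_B^2$ is a polynomial in the $\E x_i$ and $m_i$. We expand each term of $-\En$, discarding polynomials in the volumes and bounded multiples of $\E h_B^2$ and $m_i$.

As $\E[f_i(x_i-1)]=Qm_i$, a coordinate gate contributes $Qm_i+\frac2Q\E[f_ih_B]$. A wall contributes $2K\E[r_Bh_B]$. A probe $f=f_{\alpha,j}$ contributes
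\[2\E[fh_B]+\E[fT_\alpha(x_{i_\alpha})]+\E[fh_{B'}]+\E[fr_{B'}]-\tfrac12\E[r_{B'}h_{B'}].\]
By \eqref{eq:A}, an equation contributes
\[\theta\E\big[\E[F^+\mid\omega_B]\E[F^-\mid\omega_B]\big]-\theta n\E[(F^++F^-)h_B].\]
By the choice of $K$ and $\theta$, the total coefficients of $\E[r_Bh_B]$ and $\E[fh_B]$ are positive. Finally, write $h_B$ and $T_\alpha$ in the variables $x_i-1$. Every product that occurs in the definition of the stars then has a positive coefficient.
\end{proof}

From now on we also regard $\En$ as this polynomial in $t$.

\subsection{The Intended Structure}
Let $\tau$ be the $2$-periodic function with $\tau(u)=-u/2$ for $|u|\le1/2$ and $\tau(u+1)=-\tau(u)$. A direct computation gives
\begin{equation}\label{eq:tau}
\int_{-1/2}^{1/2}\Big(\Big[\frac{u+z}2\Big]-\frac{u+z}2\Big)dz=\tau(u).
\end{equation}
For each equation, let $\sigma$ be the signed measure on the left side of \eqref{eq:equation}, and put
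\[\Gamma(y)=\int\tau(y+z)\,d\sigma(z),\qquad \gamma^2=\int_0^1\Gamma(2y)^2\,dy,\qquad G=\Gamma(2h_B).\]
If a wall is equal to its rounded target, that is, $r_{B'}=[h_{B'}]$, then the target of $f_{\alpha,j}$ becomes
\begin{equation}\label{eq:Pstar}
P^*=[h_{B'}]+\frac{u+z}2,\qquad\text{where } u=T_\alpha(x_{i_\alpha})+j+2h_B\text{ and } z=h_{B'}-[h_{B'}].
\end{equation}

We now describe the \emph{intended structure}. Let $\Omega_i=[2,3]$, with the measure $\nu_i$ for $i\in I_0$ and the measure $\U$ otherwise. Compute the targets with $\omega_i$ in place of $x_i$, and let each gate equal its rounded target. In other words, $W_{R_l}$ is the indicator of $P_f\ge l-1/2$. Every target lies between $0$ and the number of levels, so this gives $f=[P_f]$. Each $h_B$ is uniform modulo $1$, so $\E[f_i\mid\omega_i]=Q(\omega_i-1)$, and indeed $x_i=\omega_i$. All the $W_R$ are nondecreasing. By \eqref{eq:tau} and \eqref{eq:Pstar} we have $A^\pm=\pm G$.

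\begin{lemma}\label{lem:base}
The parameters $\beta_B$, $\epsilon$ and $\zeta$ can be chosen so that the following holds. There is a rational vector $t^0\in[0,1]^\J$ with $\En(t^0)=0$ that depends only on the moments of the $\nu_i$ of order at most $65$. It agrees with the densities of the intended structure on all patterns except those of kind (3), and on those as well if the $\nu_i$ solve $\Sys$.
\end{lemma}

\begin{proof}
We begin with the volumes. Consider a level of a probe. Condition on the variables that occur in the two copies $Y_B,Y_{B'}$ of $Y$, and also on $x_{i_\alpha}$ if $i_\alpha\in I_0$. At most $65$ uniform variables remain. The level is a Boolean combination of rational linear inequalities in these variables and in the two parameters
\[z_1=2\beta_B+2\epsilon Y_B+T_\alpha(x_{i_\alpha}),\qquad z_2=\beta_{B'}+\epsilon Y_{B'},\]
where the last term of $z_1$ is omitted if $i_\alpha\notin I_0$. The conditional probability is thus the volume of a section of a finite union of rational polytopes. So on each cell of a finite arrangement of lines in the $(z_1,z_2)$-plane it is a rational polynomial of degree at most $65$. The same holds for walls, with one parameter.

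Choose the three numbers $\beta_B$ so that, when $\epsilon=0$ and $x_{i_\alpha}=2$, the parameters of every level lie in the interior of a cell. For small enough $\epsilon$ and $\zeta$ they always stay in this cell. Taking expectations shows that these volumes are rational and are determined by the given moments.

For a coordinate gate we have $P_{f_i}=Q(x_i-1)+y_1+\dots+y_{32}-80+\epsilon(Y-\E Y)$. The distribution function of $\sum_l y_l$ is a rational polynomial between consecutive integers. So is that of $Q(x_i-1)+\sum_l y_l$ when $i\notin I_0$. The thresholds $l-1/2$ are half-integers, so the same argument applies once $\epsilon Y\le1/4$ and $Q\zeta\le1/4$.

We turn to the other patterns. Each rounding error $f-P_f$ is a $1$-periodic function, with mean zero, of each of the variables $y_1,\dots,y_{32}$ of $h_B$. It is therefore orthogonal to every function that does not involve all of these variables. Also $\E(f-P_f)^2=1/12$, so $\En_f=0$. In the densities of kinds (1) and (2) we may now replace $f$ by $P_f$, and then use $\E r_{B'}^2=\E h_{B'}^2+1/12$ and replace any other occurrence of $r_{B'}$ by $h_{B'}$. What remains is a rational polynomial in the first two moments of the $x_i$.

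For the same reason $G$ is orthogonal to $1$ and to $h_B$. So \eqref{eq:A} gives
\[\E\big[\E[F^+\mid\omega_B]\E[F^-\mid\omega_B]\big]=\E[(nh_B+a^+)(nh_B+a^-)]-\E G^2 .\]
We define $t^0$ on the patterns of kind (3) by omitting the term $-\E G^2$. The result is rational, and it lies in $[0,1]$ because the targets of the probes lie in $[0,400]$. The intended structure has energy $\theta\sum\E G^2$. The left side of the last display enters the polynomial $\En$ only linearly, with coefficient $-\theta$. Hence $\En(t^0)=0$. If the $\nu_i$ solve $\Sys$, then $G=0$ for every equation.
\end{proof}

\subsection{A Lower Bound for the Energy}
We return to an arbitrary structure. Let $\eta$ be the largest uniform distance between the distribution functions of $\mu_i$ and $\U$, over all sorts $i$ in the three blocks. By Lemma \ref{lem:equi}, each $h_B$ has discrepancy $O(\eta^7)$. Sums $\sum\gamma^2$ run over all equations.

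\begin{lemma}\label{lem:cost}
An equation holds if and only if its $\gamma$ is zero. Moreover, $\eta^6=O(\sum\gamma^2)$.
\end{lemma}

\begin{proof}
As a distribution, $\tau''=\sum_{l\in\mathbb Z}(-1)^l\delta_{l+1/2}$. The measure $\sigma$ is supported on $[0,1/2]$. So every $C^2$ function $\varphi$ supported in $(-1/4,3/4)$ satisfies
\[\int\varphi\,d\sigma=\int\Gamma(y)\varphi''(1/2-y)\,dy=O(\gamma\|\varphi\|_{C^2}).\]
This proves the first assertion.

Let $S\varphi(x)=\frac12\varphi(\frac{x+2}2)+\frac12\varphi(\frac{x+3}2)$. For equation \eqref{eq:selfsimilar}, the bound above says that
\[\int(\varphi-S\varphi)\,d\mu_i=O\big(\gamma(\|\varphi'\|_\infty+\|\varphi''\|_\infty)\big)\qquad\text{for }\varphi\in C^2[1,4].\]
The operator $S$ at least halves both norms, and $S^l\varphi$ converges uniformly to $\int\varphi\,d\U$. Applying the bound to each $S^l\varphi$ and summing gives $\int\varphi\,d(\mu_i-\U)=O(\gamma\|\varphi\|_{C^2})$. Now take for $\varphi$ the indicator of a half-line, smoothed at a scale $y\le1$. The two distribution functions then differ by $O(y+\gamma/y^2)$, and hence by $O(\gamma^{1/3})$.
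\end{proof}

\begin{lemma}\label{lem:energy}
Let $\theta$ be small enough and $Q$ large enough. Then every structure with $|t_R-t_R^0|\le1/Q$ for all relations $R$ satisfies $\En\ge\min\{1,\frac\theta4\sum\gamma^2\}$.
\end{lemma}

\begin{proof}
For a gate $f$ put $d_f=(f-P_f)^2-\|P_f\|^2$. Since $f$ is an integer, $d_f\ge0$, and
\begin{equation}\label{eq:deficit}
d_f\ge2\|P_f-1/2\|\qquad\text{whenever }f\ne[P_f].
\end{equation}
Each target is the sum of some $h_B$ and a variable independent of it. Koksma's inequality gives $\E\|P_f\|^2=1/12+O(\eta^7)$, and so
\begin{equation}\label{eq:gate}
\En_f\ge\E d_f-O(\eta^7).
\end{equation}

\emph{Step 1: the probes measure the equations.} Let $f=f_{\alpha,j}$ be a probe and let $r=r_{B'}$. By \eqref{eq:deficit} and Markov's inequality, $\Prob(r\ne[h_{B'}])\le 2y+O(\eta^7)+\E d_r/(2y)$ for all $y>0$. So this probability is $O((\E d_r)^{1/2}+\eta^7)$.

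When $r=[h_{B'}]$, the target of $f$ is the variable $P^*$ of \eqref{eq:Pstar}. The pair $(r,h_{B'})$ is independent of $(\omega_B,\omega_{i_\alpha})$. In particular, $\Prob(\|P^*-1/2\|\le y\mid\omega_B)=O(y+\eta^7)$. Using \eqref{eq:deficit} again, we obtain
\[\Prob\big(r\ne[h_{B'}]\text{ or }f\ne[P^*]\ \big|\ \omega_B\big)=O\big((\E d_r)^{1/2}+\E[d_f\mid\omega_B]^{1/2}+\eta^7\big).\]
Outside this event $f-P_f=[P^*]-P^*$, and both sides are always $O(1)$. By \eqref{eq:tau} and Koksma's inequality,
\[\E\big[[P^*]-P^*\ \big|\ \omega_B\big]=(-1)^j\int\tau(T_\alpha(x)+2h_B)\,d\mu_{i_\alpha}(x)+O(\eta^7).\]
Summing over the terms of the equation gives $A^\pm=\pm G+e^\pm$ with $\E(e^\pm)^2=O(D+\eta^7)$, where $D$ is the sum of $\E d_f$ over all walls and probes. Since $\E G^2=\gamma^2+O(\eta^7)$, it follows that
\[-\E[A^+A^-]\ge\tfrac12\gamma^2-O(D+\eta^7).\]
By \eqref{eq:gate}, the walls and probes contribute at least $D-O(\eta^7)$ to $\En$. So for small $\theta$,
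\begin{equation}\label{eq:almost}
\En\ge\frac1Q\sum_i\En_{f_i}+\frac\theta2\sum\gamma^2-O(\eta^7).
\end{equation}

\emph{Step 2: $\eta$ is small.} If $\En_{f_i}\ge Q^{3/2}$ for some $i$, then \eqref{eq:gate} and \eqref{eq:almost} give $\En\ge1$ for large $Q$. So assume that this does not happen, and let $f=f_i$ and $P=P_f$ for a sort $i$ in a block. We have
\[\En_f+\tfrac1{12}=\E\Big[P^2+\sum_l(2l-1-2P)\one_{R_l}\Big].\]
If each $\one_{R_l}$ were the indicator of $P\ge l-1/2$, the expression in brackets would be a square. Let $Z$ be the number of levels at which $\one_{R_l}$ differs from this indicator. Each such level adds $2|P-l+1/2|$, so the expression is at least $(Z^2-1)/2$. Hence $\E Z=O(Q^{3/4})$. With the assumption on the volumes, this gives
\[\sum_{l=1}^{3Q}\big|\Prob(P\ge l-1/2)-t^0_{R_l}\big|=O(Q^{3/4}).\]
Both here and in the intended structure, $P=Q(x_i-1)+O(1)$. So the distribution functions of $\mu_i$ and $\U$ have $L^1$-distance $O(Q^{-1/4})$. The first is monotone and the second is Lipschitz, so $\eta=O(Q^{-1/8})$.

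By Lemma \ref{lem:cost} we now have $\eta^7=O(Q^{-1/8}\sum\gamma^2)$. For large $Q$, the result follows from \eqref{eq:gate} and \eqref{eq:almost}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $v$ be the vector of volumes. Expand the polynomial of Lemma \ref{lem:expand} around $t^0$, where it vanishes. For each $J\in\J$ that is not a relation, let $b_J$ be the coefficient of $t_J-t_J^0$. Then $b_J=c_J>0$ for $J\in\J'$, and $b_J=9Q+O(1)$ for the star of density $m_i/9$. The terms of higher order are $O(|m-m^0|^2)+O_Q(|v-v^0|^2)$. For large $Q$, the first of these errors is at most $\frac18\sum b_J(t_J-t_J^0)^2$. Therefore
\[\sum_{J\text{ not a relation}}b_J\Big(t_J-t_J^0-\tfrac18(t_J-t_J^0)^2\Big)\le-\En+\Lin(v).\]
The energy is bounded, so Lemma \ref{lem:energy} gives $-\En\le O_Q(|v-v^0|^2)$. The right side is thus at most $\ell\cdot(v-v^0)+C|v-v^0|^2$ with $\ell$ rational. Take rationals $b_R>8C+|\ell_R|$ and put $\lambda_R=b_R+\ell_R$. This proves (a).

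If $t=t^0$, then $\En=0$, so Lemmas \ref{lem:energy} and \ref{lem:cost} give $\eta=0$. In a structure with finitely many parts each $x_i$ takes finitely many values, so $\eta>0$. This proves (b). Part (c) follows from Lemma \ref{lem:base}, applied to the solution in place of the $\nu_i$.

For (d), take structures with $t\to t^0$. Then $\En\to0$, so every $\gamma$ tends to zero. Along a subsequence the $\mu_i$ converge weakly, and by Lemma \ref{lem:cost} the limits solve $\Sys$. The first two moments of $\mu_i$ are determined by the volumes and by $m_i$, so they converge to those of $\nu_i$.

All implicit constants above are effective, and all other choices involve only rational polytopes and polynomials. So the data can be computed.
\end{proof}

\section{Applications to Homomorphism Maximization}\label{sec:apps}

\subsection{Hypergraphs Requiring Infinitely Many Parts}
We now pass from a family of patterns to a single hypergraph.

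\begin{proposition}\label{prop:transfer}
Take the data of Proposition \ref{prop:model}, with sorts $1,\dots,N$. As colors, take the relations, one \emph{selector} color, and $N+1$ \emph{label} colors. Give the colors any sizes $k_j\ge N+2$. Then one can compute a colored hypergraph $H$, a rational $\rho>0$, a positive rational vector $w^0$ and a number $\lambda>0$ such that, with $c=\sum_jw^0_j$, every hypergraphon satisfies
\begin{equation}\label{eq:transfer}
t(H,W)\le\rho\exp\big(\lambda(|W|-c)\big).
\end{equation}
Moreover, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The inequality is strict if $W$ has finitely many parts.
\item Under the hypothesis of Proposition \ref{prop:model}(c), some threshold hypergraphon has $t(H,W)=\rho$ and $|W_j|=w_j^0$ for all $j$.
\item If $\M_H(c)\ge\rho$, then the conclusion of Proposition \ref{prop:model}(d) holds.
\end{enumerate}
\end{proposition}

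\begin{proof}
Let $W$ be a hypergraphon and write $w_j=|W_j|$.

\emph{Step 1: labels.} Number the label colors $0,\dots,N$, and let $u_j$ be the function that Lemma \ref{lem:simplex} assigns to the label color $j$. We put $u_j=0$ if $w_j=0$. Replace $\Omega$ by $\Omega\times[0,1]$, which changes no density, and define
\[U_i=\Big\{(\omega,z):z<\prod_{j=i}^Nu_j(\omega)\Big\}\qquad(0\le i\le N).\]
Let $U_{N+1}$ be the whole space, and let $s_i$ be the measure of $U_i$. Then $U_0\subseteq\dots\subseteq U_{N+1}$, and $s_i\le w_i^{1/k_i}$ for $i\le N$. Put $\Omega_0=U_0$ and $\Omega_i=U_i\setminus U_{i-1}$.

Let $F$ be a colored hypergraph that uses no label colors and whose vertices have labels in $\{0,\dots,N+1\}$. Let $\operatorname{p}(F)$ be the expected product of its edge weights when each vertex with label $i$ is chosen at random from $U_i$. Form an unlabeled hypergraph $\widehat F$ by attaching, to each vertex with label $i\le N$, one new simplex in each of the label colors $i,\dots,N$. Then
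\begin{equation}\label{eq:hat}
t(\widehat F,W)=\operatorname{p}(F)\prod_{i=0}^N\Big(s_i\prod_{j=i}^Nw_j\Big)^{v_i},
\end{equation}
where $v_i$ is the number of vertices with label $i$.

The reference values are $s_i^0=\pi^{N+1-i}$ and $w_i^0=(s_i^0)^{k_i}$, where $\pi$ now denotes a small positive rational. In Steps 2 to 4 we assume that $s$ lies in a small neighborhood of $s^0$.

\emph{Step 2: the induced structure.} The \emph{standard labeling} of an edge is $(0,\dots,0,1,2,\dots,N+1)$, with as many zeros as its size requires. Call a tuple \emph{admissible} if it can be reordered to lie in the corresponding product of the sets $U_i$. Call it \emph{active} if it can be reordered to lie in the corresponding product of the sets $\Omega_i$. Say that a vertex with label $i\ge1$ is \emph{raised} if it lands in $U_{i-1}$. An edge with the standard labeling always lands on an admissible tuple. This tuple is active exactly when none of its vertices is raised.

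We obtain a structure on $\Omega_1,\dots,\Omega_N$, with the normalized measures, by averaging each $W_R$ over its arguments in $\Omega_0$ and $\Omega_{N+1}$. Let $t$ be the density vector of this structure.

Call $W$ \emph{tidy} if two conditions hold. First, the selector color is the indicator of the admissible tuples. Second, each relation color equals this indicator on all tuples that are not active.

\emph{Step 3: tidy hypergraphons.} Let $J\in\J$ have $e$ edges, and let $J_1,\dots,J_M$ be all the ways of choosing one of the carried relations as the color of each edge. We build a labeled hypergraph $H_J$ whose role is to add the densities of the $J_a$. Take their disjoint union, label each vertex by its sort, and complete each edge with new vertices to the standard labeling. Call the new vertices with label $N+1$ \emph{switches}. For every two switches from different $J_a$, add an edge of the selector color that consists of these two switches and new vertices labeled $0,\dots,0,1,\dots,N-1$.

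Suppose $W$ is tidy. An edge of some $J_a$ has weight $1$ if it contains a raised vertex. A selector edge has weight $1$ if one of its switches is raised, and weight $0$ otherwise. So either all switches are raised, or all unraised switches belong to a single $J_a$. Condition on the set of raised vertices and sum over $a$. This produces the densities of the patterns obtained from $J$ by deleting the edges with raised vertices. Since $\J$ is closed,
\[\operatorname{p}(H_J)=Ms_N^{(M-1)e}\,\Theta_J(t,s),\]
where $\Theta_J$ is a polynomial in $t$ whose coefficients are nonnegative rational functions of $s$, and whose constant term is positive. At $s=s^0$, each vertex with a positive label is raised with probability $\pi$. The only term of $\Theta_J$ without a factor $\pi$ comes from raising no vertex of $J_a$. Hence $\Theta_J(t,s^0)-t_J$ is a polynomial in $t$ with coefficients $O(\pi)$.

Put $\Theta_J^0=\Theta_J(t^0,s^0)>0$. For small $\pi$ there is a positive rational vector $b'=b+O(\pi)$ with $\sum_Jb'_J\nabla_t\Theta_J(t^0,s^0)=b$. After scaling the $b_J$, $b'_J$ and $\lambda_R$ by a common factor, the numbers $a_J=b'_J\Theta^0_J$ are positive integers. We may assume that $\Theta_J\le5/4$. Then \eqref{eq:log} gives
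\[\sum_Ja_J\log\frac{\Theta_J}{\Theta_J^0}\le\sum_Jb_J'\Big(\Theta_J-\Theta^0_J-\tfrac15(\Theta_J-\Theta^0_J)^2\Big).\]
At $s=s^0$, the right side has linear part $\sum_Jb_J(t_J-t_J^0)$ by the choice of $b'$. For small $\pi$ it is therefore at most $\sum_Jb_J(t_J-t_J^0-\frac16(t_J-t^0_J)^2)$. Moving $s$ away from $s^0$ adds at most $\Lin(s)+O(|t-t^0||s-s^0|)$. Let $H_1$ be the disjoint union of $a_J$ copies of each $H_J$. Since $\frac16>\frac18$, Proposition \ref{prop:model}(a) gives $\delta>0$ with
\begin{equation}\label{eq:tidy}
\log\frac{\operatorname{p}(H_1)}{p^0}\le-\delta|t-t^0|^2+\sum_R\lambda_R(t_R-t_R^0)+\Lin(s).
\end{equation}
Here the rational number $p^0$ is the value of our formula for $\operatorname{p}(H_1)$ at $(t^0,s^0)$.

\emph{Step 4: general hypergraphons.} Make $W$ tidy by first increasing values to $1$ and then decreasing values to $0$. This does not change $t$. Let $g$ be the total mass added, and let $g'$ be the mass removed from the selector color.

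Increasing values does not decrease $\operatorname{p}(H_1)$. The values of relation colors on inadmissible tuples do not affect it. The change in the selector color decreases it by $O(g')$, and its final value is bounded away from $0$. So \eqref{eq:tidy} holds for $W$ with an extra term $Cg'$, where $C$ is a positive integer.

Let $V_j(s)$ be the measure of the active tuples of size $k_j$, and $V'_j(s)$ the measure of the other admissible tuples. These are rational polynomials. Writing $*$ for the selector color, we have
\[w_R\ge V_R(s)t_R+V'_R(s)-g,\qquad w_*\ge V_*(s)+V'_*(s)-g+g'.\]
Define $w_R^0=V_R(s^0)t_R^0+V'_R(s^0)$ and $w_*^0=V_*(s^0)+V'_*(s^0)$. Since $\lambda_R>0$, it follows that
\[\sum_R\lambda_R(t_R-t_R^0)+Cg'\le\Lin(w,s)+O(g).\]

To remove the last term we add single edges. For each color other than the label colors and each $i\ge1$, take an edge with the standard labeling, except that $i$ is replaced by $i-1$. Also take a selector edge with the standard labeling. All of these have $\operatorname{p}=1$ when $W$ is tidy. Up to reordering they cover every tuple at which we added mass, so the sum of their values of $\log\operatorname{p}$ is at most $-\Omega(g)$. Let $H_2$ consist of $H_1$ and sufficiently many disjoint copies of these edges. By \eqref{eq:hat},
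\[\log\frac{t(\widehat{H_2},W)}{X^0}\le-\delta|t-t^0|^2+\Lin(w,s),\]
where the rational number $X^0$ is the right side of \eqref{eq:hat} at $\operatorname{p}=p^0$, $s=s^0$ and $w=w^0$.

\emph{Step 5: conclusion.} Put $\Delta=\min\{1,\delta|t-t^0|^2\}$ if $s$ is in our neighborhood of $s^0$, and $\Delta=1$ otherwise. Apply Lemma \ref{lem:fix} with $X=t(\widehat{H_2},W)$, all $p_j=1$, and $M=N+1$. By \eqref{eq:hat}, the product in that lemma equals $t(H,W)$, where $H$ is a disjoint union of copies of $\widehat{H_2}$, copies of $\widehat F$ for single labeled vertices $F$, and single edges. We obtain
\[t(H,W)\le\rho\exp\big(-\Delta+\lambda(|W|-c)\big)\]
with $\rho$ rational. This proves \eqref{eq:transfer}.

If $W$ has finitely many parts, so does the induced structure, and $\Delta>0$ by Proposition \ref{prop:model}(b). This proves (i). If $\M_H(c)\ge\rho$, then $\Delta$ can be arbitrarily small, which proves (iii).

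For (ii), take nested sets $U_i$ of measures $s_i^0$, and let the label color $i$ be the indicator of $U_i^{k_i}$. Let $W$ be tidy, and place the structure of Proposition \ref{prop:model}(c) on the active tuples. Then $t=t^0$, $s=s^0$ and $w=w^0$, so $t(H,W)=\rho$. Order the space so that $\Omega_0>\Omega_1>\dots>\Omega_{N+1}$, using the order of the interval inside each sort. Every $W_j$ is monotone in this order, so $W$ is threshold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Apply Propositions \ref{prop:model} and \ref{prop:transfer} with $I_0$ and $\Sys$ empty, so that the hypothesis of Proposition \ref{prop:model}(c) holds trivially. Choose the sizes $k_j$ either all distinct or all equal to $k$. By \eqref{eq:transfer} and (ii), we have $\M_H(c)=\rho$, and a threshold hypergraphon attains this value. By (i), no hypergraphon with finitely many parts does.
\end{proof}

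\subsection{Undecidability}
As in \cite{hn}, we reduce from Hilbert's tenth problem. By Matiyasevich's theorem \cite{mat}, no algorithm decides whether a given $D\in\mathbb Z[z_1,\dots,z_d]$ has a root in $\mathbb N^d$, where $\mathbb N=\{0,1,\dots\}$. We will write an equation whose only solution is a signed measure, which is nonnegative exactly when $D$ has no root.

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
Put $\phi(n)=D(n)^2-1$, so that $D$ has no root if and only if $\phi\ge0$ on $\mathbb N^d$. Since $\phi$ is a polynomial, we can compute an integer $a$ and an integer polynomial $\Phi$ with
\begin{equation}\label{eq:gf}
\prod_{j=1}^d(1-z_j)^a\sum_{n\in\mathbb N^d}\phi(n)z^n=\Phi(z).
\end{equation}
Let $q_0,\dots,q_d$ be distinct primes. Let $S_j$ be the operator that pushes a measure forward under $x\mapsto2+(x-2)/q_j$, and put $Z_j=\frac12S_j$ for $j\ge1$. Our system $\Sys$ has three unknowns $\mu_1,\mu_2,\mu_3$ and the single equation
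\begin{equation}\label{eq:hilbert}
\prod_{j=1}^d(1-Z_j)^a(\mu_3-\mu_*)=\xi\,\Phi(Z)(\mu_2-\mu_1),\qquad\text{where }\mu_*=\frac1{66}\Big(\mu_1+\sum_{l=1}^{65}S_0^l\mu_2\Big).
\end{equation}
Here $\xi>0$ is a rational number chosen below.

Let $0<\zeta<1$, and suppose that $\mu_1=\delta_2$ and $\mu_2=\delta_{2+\zeta}$. The $Z_j$ commute and have norm at most $1/2$ on finite signed measures on $[1,4]$, so each $1-Z_j$ is invertible. By \eqref{eq:gf}, the only signed measure that satisfies \eqref{eq:hilbert} in the role of $\mu_3$ is
\[\tilde\mu=\mu_*+\xi\sum_{n\in\mathbb N^d}\phi(n)2^{-n_1-\dots-n_d}(\delta_{y_n}-\delta_2),\qquad y_n=2+\zeta\prod_{j=1}^dq_j^{-n_j}.\]
The points $y_n$ are distinct, and they differ from the $66$ atoms of $\mu_*$. The moments of $\tilde\mu$ are rational and computable when $\zeta$ is rational, again by \eqref{eq:gf}. Let $\nu_3$ be the unique signed measure on the $66$ atoms of $\mu_*$ whose moments of orders $0,\dots,65$ agree with those of $\tilde\mu$.

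Choose $\xi$ so small that $\nu_3$ is a probability measure and $\tilde\mu(\{2\})\ge0$. Changing $\zeta$ only rescales everything around the point $2$, so $\xi$ can be computed independently of $\zeta$. Now $\tilde\mu$ is a probability measure if and only if $D$ has no root.

Take $\zeta$ from Proposition \ref{prop:model}, and apply that proposition with $\nu_1=\delta_2$, $\nu_2=\delta_{2+\zeta}$ and $\nu_3$. There are $k_0-2$ sorts. Compute $H$, $c$ and $\rho$ by Proposition \ref{prop:transfer}, with the sizes all distinct or all equal to $k$. If $D$ has no root, then $(\nu_1,\nu_2,\tilde\mu)$ solves $\Sys$, and (ii) gives $\M_H(c)\ge\rho$. Conversely, suppose $\M_H(c)\ge\rho$. By (iii), $\Sys$ has a solution with the prescribed means and variances. This forces $\mu_1=\delta_2$ and $\mu_2=\delta_{2+\zeta}$. Hence $\tilde\mu=\mu_3$ is a probability measure, and $D$ has no root.
\end{proof}

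\subsection{Uniform Hypergraphs at Small Density}
It remains to remove the colors. We show that the colored problem of Theorem \ref{thm:infinite} appears as the limit of an uncolored one as $c\to0$. The use of a linear program to find the relevant part sizes goes back to \cite{fk,jor}; see also \cite{zeng}.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $H'$ be the edge-colored $k_0$-uniform hypergraph from the proof of Theorem \ref{thm:infinite}, with colors $1,\dots,m$. Let $\rho$, $\lambda'$, $w_j^0$ and $c'=\sum_jw_j^0$ be its constants from Proposition \ref{prop:transfer}, and let $W^0$ be the optimizer from (ii). Fix $r>\max\{k_0,m\}$, put $(r_1,r_2,r_3)=(2k_0,2r,4r)$, and let $k>4r$.

The vertices of $H$ will have \emph{classes} $0,1,2,3$, with \emph{weights} $a_0=0$ and $a_i=1/r_i$. We use the following types of edges.
\begin{itemize}
\item For $i=1,2,3$, an edge of type $(i)$ has $r_i$ vertices of class $i$.
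\item For $j=1,\dots,m$, an edge of type $j$ has $k_0$, $r-j$ and $2j$ vertices of classes $1$, $2$ and $3$, respectively.
\end{itemize}
In both cases the edge is filled up to size $k$ with vertices of class $0$. Every type has total weight $1$. A \emph{padded $i$-simplex} is an $r_i$-simplex on vertices of class $i$ in which each edge is completed with new vertices to an edge of type $(i)$.

Give the vertices of $H'$ class $1$, and complete each edge of color $j$ with new vertices to an edge of type $j$. Then attach a new padded $i$-simplex to each resulting vertex of class $i\ge1$. Call this hypergraph $H_1$.

\emph{The limit problem.} A \emph{template} consists of four disjoint finite sets $\Omega_0,\dots,\Omega_3$ with finite measures, where $\Omega_0$ has measure $1$, and a symmetric $[0,1]$-valued function on $k$-tuples from their union. The \emph{count} of a hypergraph in a template is its homomorphism integral, with vertices of class $i$ ranging over $\Omega_i$. Let $w$ be the vector of counts of single edges of all types. Let $p$ list, for each type, the number of ways to assign its classes to $k$ positions. Put $w^0_{(i)}=1$ and $c_0=p\cdot w^0$. We consider only templates with $p\cdot w\le c_0$.

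Integrate out the class $0$ vertices of an edge of type $(i)$, and apply Lemma \ref{lem:simplex} on $\Omega_i$. This gives a function $u_i\le1$ with $s_i:=\int u_i\le w_{(i)}^{1/r_i}$. We set $s_i^0=1$. Let $X$ be the count of $H_1$. If some $w_{(i)}$ or $s_i$ vanishes, then $X=0$, and we put $\Delta=1$.

Otherwise, give $\Omega_i$ the probability measure with density $u_i/s_i$. Averaging the edges of type $j$ over their vertices of classes $0$, $2$ and $3$ defines a colored hypergraphon $W'$ on $\Omega_1$. If $v_i$ padded $i$-simplices were attached in $H_1$, then
\[X=t(H',W')\prod_{i=1}^3(s_iw_{(i)})^{v_i},\qquad |W'_j|\le\frac{w_j}{s_1^{k_0}s_2^{r-j}s_3^{2j}}.\]
Put $\Delta=\min\{1,\lambda'(|W'|-c')-\log(t(H',W')/\rho)\}$. Since $\Omega_1$ is finite, Proposition \ref{prop:transfer}(i) gives $\Delta>0$. Near $(w^0,s^0)$ we have $\log(X/\rho)\le-\Delta+\Lin(w,s)$, so Lemma \ref{lem:fix} applies.

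A padded $i$-simplex has count $s_iw_{(i)}$. The product in Lemma \ref{lem:fix} is therefore the count of a hypergraph $H_2$, which is a disjoint union of copies of $H_1$, padded simplices of all three kinds, and single edges. In every template with $p\cdot w\le c_0$, the count of $H_2$ is strictly less than
\[\rho_*=\rho^n\prod_{j=1}^m(w_j^0)^{n_j}.\]

\emph{The hypergraph $H$.} For each $i\ge1$, fix one padded $i$-simplex of $H_2$ and $r_i-1$ of its vertices of class $i$. Join these vertices to each vertex of class $i$ outside this simplex by an edge of type $(i)$, using new vertices of class $0$. We call these edges \emph{anchors}. The resulting $k$-uniform hypergraph $H$ is connected. Let $\tau^*$ be the total weight of its vertices.

Write $c=c_0\varepsilon$. For a lower bound on $\M_H(c)$, take disjoint sets of measures $\varepsilon^{a_1},\varepsilon^{a_2},\varepsilon^{a_3}$ as classes $1,2,3$, and let the rest of the space be class $0$. Identify class $1$ with the space of $W^0$. Let $W$ be $1$ on tuples of the types $(i)$, be given by $W_j^0$ on tuples of type $j$, and vanish elsewhere. Then $|W|\le c$. Counting only the maps that respect classes, we get
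\begin{equation}\label{eq:lower}
\M_H(c)\ge(\rho_*-o(1))\varepsilon^{\tau^*}.
\end{equation}

For the upper bound, let $H^+$ be obtained from $H$ by adding to each edge $e$ a new vertex $z_e$ of weight $0$. We claim that the weights form the unique minimum fractional vertex cover of $H^+$. The padded simplices and the single edges of $H_2$ are pairwise disjoint, and they contain all vertices of positive weight. A fractional cover puts total weight at least $1$ on each single edge. Summing the constraints of a padded $i$-simplex shows that the cover puts at least $(r_i+1)/r_i$ on it. Equality forces weight $0$ on the padding and weight $1/r_i$ on each other vertex. So a cover of total weight at most $\tau^*$ agrees with ours on the simplices, has weight exactly $1$ on each single edge, and vanishes elsewhere. The anchors now force weight at least $1/r_i$ on every vertex of class $i$, which proves the claim. Since this is a linear program, it follows that every cover of total weight at most $\tau^*+\delta$ is within $O(\delta)$ of ours.

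\emph{Hypergraphons with $q$ parts.} Fix $q$. Take any sequence $c\to0$ and any hypergraphons $W$ with $q$ parts and $|W|\le c$. Let $\pi_1,\dots,\pi_q$ be the measures of the parts. Pass to a subsequence along which all values of $W$ converge and each ratio $\pi_l/\varepsilon^{a_i}$ converges in $[0,\infty]$. Let $\Omega_i$ be the set of parts for which this limit is positive and finite, with the limit as its measure. Together with the limiting values of $W$, this is a template with $p\cdot w\le c_0$.

Now $t(H,W)$ is a sum of boundedly many terms, one for each map $\varphi:V(H)\to\{1,\dots,q\}$. For a nonzero term, define $y$ by $\pi_{\varphi(v)}=c^{y(v)}$ and $W(\varphi(e))=c^{y(z_e)}$. Since $|W|\le c$, the function $y$ is a fractional vertex cover of $H^+$, and the term equals $c^{\sum y}$. Suppose the term is at least a constant times $c^{\tau^*}$ along a subsequence. Then $y$ is within $O(1/\log(1/c))$ of our weights. So $\pi_{\varphi(v)}=\Theta(\varepsilon^{a_i})$ for each vertex $v$ of class $i$, that is, $\varphi(v)\in\Omega_i$.

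Consequently $t(H,W)/\varepsilon^{\tau^*}$ converges to the count of $H$ in the template. This is at most the count of $H_2$, which is less than $\rho_*$. Thus every sequence has a subsequence along which $t(H,W)/\varepsilon^{\tau^*}$ tends to a limit below $\rho_*$. Applying this to a sequence that attains the upper limit gives $\limsup_{c\to0}\M_{H,q}(c)/\varepsilon^{\tau^*}<\rho_*$. Together with \eqref{eq:lower}, this proves the theorem.
\end{proof}

\section{Conclusion}
Two problems remain. In the proof of Theorem \ref{thm:uniform}, the maps that do not respect classes disappear only in the limit. At a positive density they add small terms to the energy, and our argument needs the energy to be exact.

\begin{question}
Do Theorems \ref{thm:infinite} and \ref{thm:undecidable} hold for uncolored uniform hypergraphs?
\end{question}

Lemma \ref{lem:equi} needs many variables in each edge, so our method gives nothing for small uniformities.

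\begin{question}
What is the least $k$ for which Theorem \ref{thm:uniform} holds? By \cite{zeng} it is at least $3$.
\end{question}

\end{document}
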